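\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sg}{\Sigma}
\newcommand{\Si}{\mathring{\Sigma}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Heintze--Karcher inequality and inscribed balls]{Capillary hypersurfaces, inscribed balls and a Heintze--Karcher inequality in the whole ball}
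\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Heintze--Karcher-type inequality for capillary hypersurfaces in the unit ball. It holds for every contact angle, needs no assumption on the position of the hypersurface, and is attained by every capillary spherical cap. It implies that the inequality of Wang and Xia holds whenever its weight is nonnegative. This sign condition is sharp: for every angle other than $\pi/2$ their inequality fails in the half ball, even for strictly convex hypersurfaces. We extend our inequality to all totally umbilical supports in space forms.
\end{abstract}

\maketitle

\section{Introduction}

If a closed, strictly mean convex hypersurface $\Sg\subset\R^{n+1}$ bounds a domain $\Om$, then
\[
\int_\Sg\frac1H\ge\frac{n+1}{n}|\Om|,
\]
and only round spheres give equality. This is the Heintze--Karcher inequality \cite{HK78,Ros87}. Combined with the Minkowski formulas, it yields Alexandrov's theorem and its analogue for higher order mean curvatures.

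Such inequalities are usually proved either by a Reilly-type formula \cite{Ros87} or by sweeping out $\Om$ with normal geodesics \cite{HK78,MR91,Br13}. In this paper we use the second method to find the form of the inequality that is valid for all capillary hypersurfaces in a ball.

We first fix the setting. Let $B$ be a container with outward unit normal $\bar N$. The main case is the open unit ball $\BB=\BB^{n+1}$. Let $\Om\subset B$ be a connected open set with compact closure, lying on one side of $\Sg=\overline{\p\Om\cap B}$. We assume that $\Sg$ is a smooth embedded hypersurface which meets $\p B$ transversally along $\p\Sg=\Sg\cap\p B\neq\emptyset$, and we put $\Si=\Sg\setminus\p\Sg$. Let $\nu$ be the unit normal pointing out of $\Om$, let $\kappa_1,\dots,\kappa_n$ be the principal curvatures, and let $H=\sum\kappa_i$. The contact angle $\theta\in(0,\pi)$ is given by $\cos\theta=-\ip{\nu}{\bar N}$. For $\theta_0\in(0,\pi)$ we call $\Sg$ \emph{$\theta_0$-capillary} if $\theta\equiv\theta_0$, and \emph{$\theta_0$-admissible} if
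\[
H>0\ \text{ on }\Sg,\qquad \theta\le\theta_0\ \text{ on }\p\Sg .
\]
A \emph{$\theta_0$-cap} is a connected $\theta_0$-capillary hypersurface whose principal curvatures all equal one positive constant.

In $\BB$ the natural weight is the one in the Minkowski formula of Wang and Xia \cite{WX19},
\begin{equation}\label{weight}
w=x_{n+1}+\cos\theta_0\ip{\nu}{E_{n+1}},
\end{equation}
and the expected inequality is
\begin{equation}\label{HK}
\int_\Sg\frac{w}{H}\ge\frac{n+1}{n}\int_\Om x_{n+1}.
\end{equation}
In the half ball $\BB\cap\{x_{n+1}>0\}$, inequality \eqref{HK} was proved for $\theta_0=\pi/2$ in \cite{WX19}. For acute angles, Jia, Xia and Zhang \cite{JXZ23} proved a different inequality there, with a nonlocal correction term. The closest result to ours is the following, obtained with a Randers metric coming from Zermelo's navigation problem.

\medskip
\noindent{\bf Theorem A} (Wang--Xia \cite{WX24}). {\it Let $\Sg\subset\overline\BB$ be $\theta_0$-admissible, with $\Om$ in the half ball. If
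\begin{equation}\label{height}
\Sg\subset\{x_{n+1}>|\cos\theta_0|\},
\end{equation}
then \eqref{HK} holds, with equality exactly for $\theta_0$-caps.}
\medskip

The Randers metric is not defined below the height $|\cos\theta_0|$. This leaves open whether \eqref{HK} holds in the whole half ball, and what can be said about hypersurfaces that lie in no half ball. We answer both questions.

Write $w^\pm=\max\{\pm w,0\}$. For $p\in\Si$, consider the balls $D$ tangent to $\Sg$ at $p$ such that $D\cap\BB\subset\Om$ and $\p D$ meets $\p\BB$ at an angle larger than $\theta_0$ or not at all. Let $\ell(p)>0$ be the supremum of their radii. Our main result is the following.

\begin{theorem}\label{main}
Let $\theta_0\in(0,\pi)$ and let $\Sg\subset\overline\BB$ be any $\theta_0$-admissible hypersurface. Then
\begin{equation}\label{mainineq}
\int_\Sg\frac{w^+}{H}\ \ge\ \frac{n+1}{n}\int_\Om x_{n+1}+\frac1n\int_\Sg\ell\,w^-.
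\end{equation}
Equality holds if and only if $\Sg$ is a $\theta_0$-cap or $w\equiv0$. In particular, \eqref{HK} holds whenever $w\ge0$ on $\Sg$.
\end{theorem}

Condition \eqref{height} gives $w>0$, so Theorem A is a special case. Dropping the last term in \eqref{mainineq} shows that \eqref{HK} holds with no condition on the position of $\Sg$ once $w$ is replaced by $w^+$. The alternative $w\equiv0$ forces $\int_\Om x_{n+1}=0$, so it cannot occur in the half ball. It does occur in $\BB$, for $n\ge2$ and $\theta_0>\pi/2$, on the cylinder of radius $|\cos\theta_0|$ about the $x_1$-axis.

The sign condition cannot be weakened.

\begin{theorem}\label{sharp}
Let $\theta_0\in(0,\pi)$.
\begin{enumerate}
\item[(i)] Let $\Sg\subset\overline\BB$ be $\theta_0$-admissible with $w<0$ at some point. Then every $C^1$-neighbourhood of $\Sg$ contains $\theta_0$-admissible hypersurfaces that agree with $\Sg$ near $\p\Sg$ and violate \eqref{HK}.
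\item[(ii)] If $0\le b<|\cos\theta_0|$, there is a strictly convex $\theta_0$-capillary disc $\Sg\subset\overline\BB$ with $\overline\Om\subset\{x_{n+1}>b\}$ and $\int_\Sg w/H<0$.
\end{enumerate}
\end{theorem}

Thus \eqref{HK} is false in the half ball for every $\theta_0\ne\pi/2$, and the height in \eqref{height} is optimal.

Theorem \ref{main} gives an Alexandrov-type theorem for the normalized $k$-th mean curvature $H_k$.

\begin{corollary}\label{alex}
Let $\theta_0\in(0,\pi)$ and $1\le k\le n$. Let $\Sg\subset\overline\BB$ be a connected, compact, embedded $\theta_0$-capillary hypersurface with constant $H_k$. Then $\Sg$ is part of a round sphere if and only if $\ip{x+\cos\theta_0\,\nu}{e}>0$ on $\Sg$ for some unit vector $e$.
\end{corollary}

For $k=1$ and $\Sg$ in a half ball, which is a different hypothesis, rigidity is known by reflection \cite{RS97}.

Our method also works in a simply connected space form $(\MM^{n+1},g)$. Let $B$ be either side of a complete, connected, totally umbilical hypersurface of $\MM$. There is a function $\phi$ on $\MM$ whose Hessian is pointwise a multiple of $g$, with $\phi=0$ and $\nabla\phi=-\bar N$ on $\p B$ (see Section \ref{sec3}). For a Killing field $Y$ put
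\begin{equation}\label{Vw}
V=-Y\phi,\qquad w=V+\cos\theta_0\,g(Y,\nu).
\end{equation}
In $\BB$, the choice $\phi=\frac12(1-|x|^2)$, $Y=E_{n+1}$ gives back \eqref{weight}.

\begin{theorem}\label{forms}
Let $\theta_0\in(0,\pi)$, let $\Sg\subset\overline B$ be $\theta_0$-admissible, and let $Y$ be any Killing field of $\MM$. Then, with $\ell>0$ defined by \eqref{ell2},
\[
\int_\Sg\frac{w^+}{H}\ \ge\ \frac{n+1}{n}\int_\Om V+\frac1n\int_\Sg\ell\,w^-.
\]
Equality holds if and only if $\Sg$ is a $\theta_0$-cap or $w\equiv0$.
\end{theorem}

This contains the inequalities of Jia, Wang, Xia and Zhang \cite{JWXZ25} in the Euclidean half-space and of Hu, Wei, Xia and Zhou \cite{HWXZ25} in the hyperbolic half-space. It also covers geodesic spheres, horospheres and equidistant hypersurfaces, for all angles. For these supports, free boundary inequalities were proved in \cite{WX19,GX20}. Inequalities of the type of \cite{JXZ23}, for acute angles, are due to Chen and Pyo \cite{CP22} and to Guimar\~aes \cite{Gu26}, who also points to the analogue of \eqref{HK} as an expected inequality. The general substatic manifolds of \cite{Gu26} are not treated here.

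The proofs use no Finsler metric. We follow the straight normal segments of $\Sg$ and allow them to leave the container. Integrating the gradient of one compactly supported Lipschitz function then gives an exact identity,
\[
\int_\Om x=\int_\Sg(x+\cos\theta_0\,\nu)\,m,\qquad\text{where}\quad \frac{\ell}{n+1}\le m\le\frac{n}{(n+1)H}.
\]
The upper bound for $m$ is the estimate of Montiel and Ros \cite{MR91}, and the exclusion of boundary touching points is modelled on \cite{JWXZ25,WX24}.

The identity has a Lorentzian meaning. Identify the ball of centre $q$ and radius $r$ with the point $(q,r+\cos\theta_0)$ of Minkowski space. The $\theta_0$-caps then lie on the de Sitter sphere of radius $\sin\theta_0$, and the identity says that the flux of a boost is conserved. Heintze--Karcher inequalities along null hypersurfaces were introduced by M.-T.~Wang, Y.-K.~Wang and Zhang \cite{WWZ17}. Chai \cite{Ch21} gave a version with free boundary on the de Sitter sphere, assuming that the submanifold can be flowed into a half ball of a time slice. We use neither result.

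In Section \ref{sec2} we treat the Euclidean ball and prove Theorem \ref{main} and Corollary \ref{alex}. Section \ref{sec3} collects facts on round balls and Killing fields in space forms, and Section \ref{sec4} proves Theorem \ref{forms}. The examples of Theorem \ref{sharp} are built in the Appendix. Throughout, $c=\cos\theta_0$, $s=\sin\theta_0$ and $E=E_{n+1}$.

\section{Capillary hypersurfaces in $\BB^{n+1}$}\label{sec2}

\subsection{Inscribed balls and the first moment}

Let $\Sg\subset\overline\BB$ be $\theta_0$-admissible. Put $C=\overline{\BB\setminus\Om}$ and define, on all of $\R^{n+1}$,
\[
u(q)=\dist(q,C),\qquad \psi(q)=\tfrac12\bigl(1+2c\,u(q)+u(q)^2-|q|^2\bigr).
\]
Let $U=\{u>0,\ \psi>0\}$. If $\nu'$ is a unit vector and $q=p-r\nu'$, then
\begin{equation}\label{affine}
\tfrac12(1+2cr+r^2-|q|^2)=\tfrac12(1-|p|^2)+r\bigl(c+\ip{p}{\nu'}\bigr).
\end{equation}
If the sphere $\p B_r(q)$ meets $\p\BB$ at the angle $\theta'$, this quantity equals $r(c-\cos\theta')$. If the sphere lies in $\BB$, it is positive. Hence for $p\in\Si$, with $\nu=\nu(p)$,
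\begin{equation}\label{ell}
\ell(p)=\sup\bigl\{r>0:\ B_r(p-r\nu)\cap\BB\subset\Om,\ \ \tfrac12(1-|p|^2)+r(c+\ip{p}{\nu})>0\bigr\}.
\end{equation}
Both conditions hold for all $r\in(0,\ell(p))$. The function $\ell$ is positive and upper semicontinuous. Comparing curvatures at $p$ gives $\ell\kappa_i\le1$ for all $i$, and so $\ell\le n/H$.

\begin{lemma}\label{near}
Let $q\in U$ and let $p$ be a point of $C$ nearest to $q$. Then $p\in\Si$ and $q=p-r\nu(p)$, where $r=u(q)\le\ell(p)$. In particular, $U$ is bounded.
\end{lemma}

\begin{proof}
Put $\nu'=(p-q)/r$. Since $p$ is a nearest point, $\ip{\nu'}{v}\ge0$ for every $v$ in the tangent cone of $C$ at $p$.

Suppose that $p\in\p\BB$. By \eqref{affine}, $\psi(q)>0$ means that
\begin{equation}\label{angle}
\text{the angle between $\nu'$ and $-\bar N(p)$ is larger than $\theta_0$.}
\end{equation}
If $p\notin\Sg$, then $C$ coincides with $\overline\BB$ near $p$. So $\nu'=-\bar N$, which contradicts \eqref{angle}. If $p\in\p\Sg$, the tangent cone is $\{v:\ip{v}{\nu}\ge0,\ \ip{v}{\bar N}\le0\}$. So $\nu'=\alpha\nu-\beta\bar N$ with $\alpha,\beta\ge0$, that is, $\nu'$ lies on the shorter great-circle arc from $-\bar N$ to $\nu$. This arc has length $\theta(p)\le\theta_0$, which again contradicts \eqref{angle}.

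Therefore $p\in\p C\cap\BB=\Si$ and $\nu'=\nu(p)$. The radius $r$ satisfies both conditions in \eqref{ell}, so $r\le\ell(p)\le n/\min_\Sg H$.
\end{proof}

Define
\[
A=\{(p,r):p\in\Si,\ 0<r<\ell(p)\},\qquad \Phi(p,r)=p-r\nu(p).
\]
For $(p,r)\in A$, the point $p$ is the only point of $C$ nearest to $\Phi(p,r)$, because a larger ball tangent at $p$ still misses $C$. Thus $\Phi$ maps $A$ injectively into $U$. By Lemma \ref{near}, $U\setminus\Phi(A)$ lies in the image of the graph of $\ell$, and hence has measure zero. The Jacobian of $\Phi$ is $\prod_i(1-r\kappa_i)$, which is positive on $A$. Put
\begin{equation}\label{m}
m(p)=\int_0^{\ell(p)}\prod_{i=1}^n\bigl(1-r\kappa_i(p)\bigr)\,dr.
\end{equation}

\begin{lemma}\label{bounds}
We have
\[
\frac{\ell}{n+1}\le m\le\frac{n}{(n+1)H}.
\]
At a given point, equality in either inequality holds if and only if $\kappa_1=\dots=\kappa_n=1/\ell$.
\end{lemma}

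\begin{proof}
For $0<r<\ell$, the bound $\kappa_i\le1/\ell$ and the arithmetic-geometric mean inequality give
\[
\Bigl(1-\frac r\ell\Bigr)^n\le\prod_i(1-r\kappa_i)\le\Bigl(1-\frac{rH}{n}\Bigr)^n.
\]
Integrate and use $\ell\le n/H$. Equality on the left forces $\kappa_i=1/\ell$ for all $i$. Equality on the right forces $\ell=n/H$, which gives the same conclusion because $\kappa_i\le1/\ell$. The converse is clear.
\end{proof}

\begin{proposition}\label{identity}
$\displaystyle\int_\Om x=\int_\Sg(x+c\,\nu)\,m$.
\end{proposition}

\begin{proof}
The function $\psi^+$ is locally Lipschitz and vanishes outside $C\cup U$. By Lemma \ref{near} it has compact support, so $\int_{\R^{n+1}}\nabla\psi^+=0$.

On $C$ we have $\psi^+=\frac12(1-|q|^2)$, so $\nabla\psi^+=-q$ almost everywhere on $C$. At almost every $q=\Phi(p,r)\in U$ we have $\nabla u=-\nu(p)$, and therefore
\[
\nabla\psi^+(q)=-(c+r)\nu(p)-\bigl(p-r\nu(p)\bigr)=-\bigl(p+c\,\nu(p)\bigr).
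\]
Almost everywhere else $\nabla\psi^+=0$. The area formula now gives
\[
\int_Cx+\int_\Sg(x+c\,\nu)\,m=0.
\]
Finally, $\int_Cx=-\int_\Om x$ because $\int_\BB x=0$.
\end{proof}

\subsection{The Heintze--Karcher-type inequality}

\begin{proof}[Proof of Theorem \ref{main}]
The last component of Proposition \ref{identity} reads $\int_\Om x_{n+1}=\int_\Sg(w^+-w^-)m$. So the left side of \eqref{mainineq} minus its right side equals
\begin{equation}\label{deficit}
\frac{n+1}{n}\int_\Sg\Bigl[w^+\Bigl(\frac{n}{(n+1)H}-m\Bigr)+w^-\Bigl(m-\frac{\ell}{n+1}\Bigr)\Bigr].
\end{equation}
This is nonnegative by Lemma \ref{bounds}, which proves \eqref{mainineq}.

If $w\equiv0$, then \eqref{deficit} vanishes. Let $\Sg$ be a $\theta_0$-cap of radius $R$. The second expression in \eqref{ell} is affine in $r$, positive at $r=0$ and zero at $r=R$. Hence $\ell\equiv R$, and \eqref{deficit} vanishes again.

Conversely, suppose that \eqref{deficit} vanishes and that the open set $W=\{p\in\Si:w(p)\ne0\}$ is not empty. By Lemma \ref{bounds}, $\kappa_1=\dots=\kappa_n=1/\ell$ almost everywhere on $W$. So $W$ is umbilical, and hence locally spherical. (For $n=1$, read ``umbilical'' as $\kappa'=0$. This holds at every point where the osculating circle lies locally on one side of the curve.) Choose $p_0\in W$ with $\kappa_i(p_0)=1/\ell(p_0)$, and let $D$ be the ball of radius $\ell(p_0)$ tangent to $\Sg$ at $p_0$ from the side of $\Om$. Then $D\cap\BB\subset\Om$, and $\Sg$ coincides with $\p D$ near $p_0$.

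Let $G$ be the set of points of $\p D\cap\BB$ near which $\Sg$ coincides with $\p D$. It is open and nonempty. Let $p\in\p D\cap\BB$ be a limit of points of $G$. Then $\Sg$ and $\p D$ have contact of infinite order at $p$, with the same normal. The weight \eqref{weight} of $\p D$ is real analytic and nonzero at $p_0$, so one of its derivatives, of some order $j\ge0$, is nonzero at $p$. The same is then true of the weight of $\Sg$. Hence $W$ is dense in $\Sg$ near $p$. So $\Sg$ is umbilical near $p$, and $p\in G$.

Since $\p D\cap\BB$ is connected, it equals $G$ and lies in $\Sg$. Thus $D\cap\BB$ is open and closed in $\Om$, and $\Om=D\cap\BB$. The contact angle of $\p D$ is at most $\theta_0$ by admissibility, and at least $\theta_0$ by the definition of $\ell(p_0)$. So $\Sg$ is a $\theta_0$-cap.
\end{proof}

\begin{remark}
For $\theta_0\le\pi/2$ one also has $\int_\Sg w^+/H\ge\frac{n+1}{n}\int_\Om x_{n+1}^+$. Indeed, in this case $\psi\ge\frac12(1-|q|^2)$. Integrating $-\p_{n+1}\psi^+$ over $\{q_{n+1}>0\}$ gives
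\[
\int_Cx_{n+1}^++\int_\Sg w^+m\ \ge\ \int_{\{q_{n+1}=0\}}\psi^+\ \ge\ \int_{\{q_{n+1}=0\}}\tfrac12(1-|q|^2)^+=\int_\BB x_{n+1}^+ .
\]
Applying this to both $E$ and $-E$ shows that $w\equiv0$ requires an obtuse angle.
\end{remark}

\subsection{An Alexandrov-type theorem}

Let $X=x_{n+1}x-\frac12(|x|^2+1)E$. This field is tangent to $\p\BB$ and has divergence $(n+1)x_{n+1}$, so $\int_\Sg\ip{X}{\nu}=(n+1)\int_\Om x_{n+1}$. A $\theta_0$-capillary hypersurface satisfies the Minkowski formulas \cite{WX19,WeX22}
\begin{equation}\label{mink}
\int_\Sg H_{k-1}\,w=\int_\Sg H_k\ip{X}{\nu},\qquad 1\le k\le n.
\end{equation}
We recall why they hold for all angles. The tangent field $Z=X^\top+c(\ip{\nu}{E}x-\ip{x}{\nu}E)$ is orthogonal to the conormal of $\p\Sg$, and the conormal is a principal direction. If $T_{k-1}$ is the Newton tensor, then $\Div(T_{k-1}Z)=k\binom nk(H_{k-1}w-H_k\ip{X}{\nu})$. Integration gives \eqref{mink}.

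\begin{proof}[Proof of Corollary \ref{alex}]
Exchanging the two sides of $\Sg$ changes the signs of both $\nu$ and $c$. So $x+c\nu$ does not depend on the side.

Let $\Sg$ be a $\theta_0$-cap with centre $q$ and radius $R$. By \eqref{affine}, $|q|^2=(R+c)^2+s^2$. Since $x+c\nu=q+(R+c)\nu$, the condition holds with $e=q/|q|$.

For the converse, rotate so that $e=E$, that is, $w>0$. Then $-E\notin\Sg$, since $w$ would be negative there. Choose the side $\Om$ so that $-E\notin\overline\Om$. We first find a point where all $\kappa_i$ are positive. For $\rho\in[0,\pi]$ put
\[
a=\sin(\theta_0-\rho),\qquad F_\rho(x)=\frac a2(|x|^2-1)+s(\cos\rho-x_{n+1}).
\]
We have $F_0=\frac s2|x-E|^2$ and $F_\pi=-\frac s2|x+E|^2$. So for some $\rho\in(0,\pi)$ the maximum of $F_\rho$ on $\overline\Om$ is zero. Let it be attained at $p$.

A direct computation shows that $\nu'=\nabla F_\rho/\sin\rho=(ax-sE)/\sin\rho$ is a unit vector on $\{F_\rho=0\}$, and that $\ip{\nu'}{\bar N}=-c$ on $\{F_\rho=0\}\cap\p\BB$. Hence $p\in\Sg$. If $p\in\Si$, then $\nu'=\nu$ at $p$. If $p\in\p\Sg$, then $\nu'$ lies on the shorter arc from $\nu$ to $\bar N$ and $\ip{\nu'}{\bar N}=\ip{\nu}{\bar N}$, so again $\nu'=\nu$. In both cases $p$ is a critical point of $F_\rho|_\Sg$ with nonpositive Hessian. This gives $\kappa_i(p)\ge a/\sin\rho$.

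From $ap=\sin\rho\,\nu+sE$ and $\sin\rho+ca=s\cos(\theta_0-\rho)$ we obtain
\[
a\,w(p)=s\bigl(1+\cos(\theta_0-\rho)\ip{\nu}{E}\bigr).
\]
If $a=0$, then $\rho=\theta_0$, $p_{n+1}=c$ and $\nu=-E$, so $w(p)=0$, which is excluded. Thus $a\ne0$ and the right side is positive. Hence $a>0$, and all $\kappa_i(p)$ are positive.

It follows that $H_k>0$. Since $\Sg$ is connected, the inequalities of G\aa rding and Maclaurin (see \cite{MR91}) give $H/n\ge H_k^{1/k}$ and $H_{k-1}\ge H_k^{(k-1)/k}$ on $\Sg$. In particular $\Sg$ is $\theta_0$-admissible. By \eqref{mink},
\[
(n+1)\int_\Om x_{n+1}=\int_\Sg\frac{H_{k-1}}{H_k}\,w\ \ge\ n\int_\Sg\frac wH .
\]
So equality holds in Theorem \ref{main}, and $\Sg$ is a cap.
\end{proof}

\section{Round balls and Killing fields in space forms}\label{sec3}

Let $\Sph\subset\R^{n+2}$ be the unit sphere, with coordinates $y_0,\dots,y_{n+1}$ and round metric $\sigma$. We realize the space form of curvature $K$ as
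\[
\MM=\{\lambda>0\}\subset\Sph,\qquad g=\lambda^{-2}\sigma,
\]
where $\lambda=1$, $1+y_0$, $y_0$ for $K=1$, $0$, $-1$ respectively.

Let $\mathcal F$ be the space of functions $f=\tilde f/\lambda$ on $\MM$, with $\tilde f$ affine on $\R^{n+2}$. For $K=\pm1$ it is spanned by $1$ and the coordinates $x_0,\dots,x_{n+1}$ of the standard sphere or hyperboloid. For $K=0$ it is spanned by $1,x_1,\dots,x_{n+1},|x|^2$. In all cases the Hessian of $f\in\mathcal F$ is pointwise a multiple of $g$.

The container is $B=\tilde B\cap\MM$ for a round ball $\tilde B=\{\tilde\phi>0\}\subset\Sph$. Here $\tilde\phi$ is affine and normalized by $|d\tilde\phi|_\sigma=1$ on $\p\tilde B$. The function in \eqref{Vw} is $\phi=\tilde\phi/\lambda\in\mathcal F$.

For $\tilde f=f_0+\ip{f'}{\cdot}$, $q\in\Sph$ and $t\in[0,\pi)$, put
\[
\tilde f[q,t]=f_0\cos t+\ip{f'}{q}.
\]
Let $t>0$, let $p$ lie on the boundary of the $\sigma$-ball $B_t(q)$, and let $\nu'$ be the outward $\sigma$-unit normal at $p$. Then $q=p\cos t-\nu'\sin t$, so
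\begin{equation}\label{bracket}
\tilde f[q,t]=\tilde f(p)\cos t-\p_{\nu'}\tilde f(p)\sin t.
\end{equation}
The principal curvatures of a hypersurface with respect to $g$ and $\sigma$ are related by
\begin{equation}\label{conf}
\kappa_i=\lambda\kappa_i^\sigma-\p_{\nu'}\lambda.
\end{equation}
By \eqref{bracket}, the sphere $\p B_t(q)$ therefore has $g$-principal curvatures $\lambda[q,t]/\sin t$.

\begin{lemma}\label{balls}
Let $p\in\MM$, let $\nu=\lambda\nu'$ be a $g$-unit vector at $p$, and let $r>0$. There is a unique round ball $B_t(q)\subset\Sph$ whose boundary passes through $p$ with outward normal $\nu$ and has $g$-principal curvatures $1/r$. Its radius $t$ is a smooth function of $(p,\nu,r)$, with $\p_rt>0$ and $t\to0$ as $r\to0$. Moreover, for all $f\in\mathcal F$,
\begin{equation}\label{ext}
\frac{\sin t}{\lambda[q,t]}=r,\qquad \frac{\tilde f[q,t]}{\lambda[q,t]}=f(p)-r\,\p_\nu f(p).
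\end{equation}
\end{lemma}

\begin{proof}
By \eqref{conf}, the radius $t\in(0,\pi)$ is determined by $\lambda\cot t=1/r+\p_{\nu'}\lambda$ at $p$. This gives everything except the last formula. For that, apply \eqref{bracket} to $\tilde f=\lambda f$ to get $\tilde f[q,t]=f(p)\,\lambda[q,t]-\p_\nu f(p)\sin t$.
\end{proof}

Orient $\Sph$, and let $dv$ be the volume form of $g$. To $f_1,\dots,f_n\in\mathcal F$ we associate the vector field $Y$ defined by
\begin{equation}\label{wedge}
\alpha\wedge df_1\wedge\dots\wedge df_n=\alpha(Y)\,dv\qquad\text{for all $1$-forms }\alpha.
\end{equation}

\begin{lemma}\label{killing}
Every Killing field of $\MM$ is a linear combination of fields of the form \eqref{wedge}.
\end{lemma}

\begin{proof}
For $K=\pm1$, take all the coordinates $x_0,\dots,x_{n+1}$ except $x_i$ and $x_j$. Up to sign, $Y$ is the generator of the rotations or boosts of the $(x_i,x_j)$-plane. For $K=0$, take all of $x_1,\dots,x_{n+1},\frac12|x|^2$ except two. Omitting $x_i$ and $\frac12|x|^2$ gives $\pm\p_i$, and omitting $x_i$ and $x_j$ gives $\pm(x_i\p_j-x_j\p_i)$. These fields span the Killing fields.
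\end{proof}

\section{Capillary hypersurfaces in space forms}\label{sec4}

\subsection{Inscribed balls}

Let $\Sg\subset\overline B$ be $\theta_0$-admissible. For $p\in\Si$, let $D(p,r)$ be the ball given by Lemma \ref{balls} with $\nu=\nu(p)$, and let $\Phi(p,r)\in\Sph$ be its $\sigma$-centre. The ball and its centre need not lie in $\MM$. Define
\begin{equation}\label{ell2}
\ell(p)=\sup\bigl\{r>0:\ D(p,r)\cap\tilde B\subset\Om,\ \ \phi(p)+r\bigl(c-\p_\nu\phi(p)\bigr)>0\bigr\}.
\end{equation}
As before, $\ell$ is positive and upper semicontinuous, and $\ell\kappa_i\le1$. Define $A$ and $m$ as in Section \ref{sec2}. Lemma \ref{bounds} holds with the same proof.

Let $C$ be the closure of $\tilde B\setminus\Om$ in $\Sph$, and let $u=\dist_\sigma(\cdot,C)$. Since $C$ has interior points, $u<\pi$. Put
\[
\Lambda(q)=\lambda[q,u(q)],\qquad \Psi(q)=\tilde\phi[q,u(q)]+c\sin u(q),\qquad U=\{u>0,\ \Psi>0\}.
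\]
The functions $\Lambda$ and $\Psi$ are Lipschitz on $\Sph$.

\begin{lemma}\label{near2}
Let $q\in U$ and let $p$ be a point of $C$ that is $\sigma$-nearest to $q$. Then $p\in\Si$ and $q=\Phi(p,r)$ for some $r\in(0,\ell(p)]$. Moreover, $\overline U\cap C\subset\Sg$ and $\Lambda>0$ on $\overline U$.
\end{lemma}

\begin{proof}
Let $t=u(q)$ and let $\nu'$ be the outward normal of $B_t(q)$ at $p$. If $p\in\p\tilde B$, then \eqref{bracket} gives $\Psi(q)=(c-\p_{\nu'}\tilde\phi)\sin t$. So $\Psi(q)>0$ is again statement \eqref{angle}. Since angles are conformally invariant, the proof of Lemma \ref{near} rules this case out.

Thus $p\in\Si$, and $B_t(q)$ touches $\Sg$ at $p$ from the side of $\Om$. Comparing curvatures,
\begin{equation}\label{Lpos}
\frac{\Lambda(q)}{\sin u(q)}\ \ge\ \max_i\kappa_i(p)\ \ge\ \frac1n\min_\Sg H>0.
\end{equation}
Hence $B_t(q)=D(p,r)$ with $r=\sin t/\Lambda(q)$. By \eqref{ext}, $\Psi(q)/\Lambda(q)=\phi(p)+r(c-\p_\nu\phi(p))$, so $r\le\ell(p)$.

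Now let $q\in\overline U$. If $u(q)>0$, then $\Lambda(q)>0$ by passing to the limit in \eqref{Lpos}. If $u(q)=0$, then $q$ is a limit of nearest points of points of $U$. So $q\in\Sg$ and $\Lambda(q)=\lambda(q)>0$.
\end{proof}

As in Section \ref{sec2}, $\Phi$ maps $A$ injectively onto a subset of $U$ of full measure, and $u(\Phi(p,r))$ is the $\sigma$-radius $t$ of $D(p,r)$ for $(p,r)\in A$. By \eqref{conf}, the $\sigma$-Jacobian of $(p,t)\mapsto p\cos t-\nu'\sin t$ is
\[
\prod_i(\cos t-\kappa_i^\sigma\sin t)=\Bigl(\frac{\sin t}{r\lambda(p)}\Bigr)^n\prod_i(1-r\kappa_i),
\]
which is positive on $A$. Let $e_1,\dots,e_n$ be $g$-orthonormal principal directions such that $(-\nu,e_1,\dots,e_n)$ is positively oriented, and orient $\Si\times\R$ by $(\p_r,e_1,\dots,e_n)$. Since $\p_rt>0$, the map $\Phi$ is an orientation preserving local diffeomorphism at each point of $A$.

\subsection{The Heintze--Karcher-type inequality}

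\begin{proposition}\label{identity2}
For every Killing field $Y$ we have $\displaystyle\int_\Om V=\int_\Sg w\,m$.
\end{proposition}

\begin{proof}
Both sides are linear in $Y$. By Lemma \ref{killing} we may assume that $Y$ is given by \eqref{wedge}. On the open set $O=\{\Lambda>0\}$ define the locally Lipschitz functions
\[
\psi=\frac\Psi\Lambda,\qquad F_j(q)=\frac{\tilde f_j[q,u(q)]}{\Lambda(q)},\quad 1\le j\le n.
\]
On $C\cap\MM$ they equal $\phi$ and $f_j$. Write $\omega=df_1\wedge\dots\wedge df_n$ and $\hat\omega=dF_1\wedge\dots\wedge dF_n$.

Choose $\eta\in C_c^\infty(\MM)$ with $\eta=1$ near $\overline\Om$, and let $\chi=\eta\phi^+$, extended by zero to $\Sph$. Define $h=\psi$ on $U$, $h=\chi$ on $C$, and $h=0$ elsewhere. By Lemma \ref{near2}, $h$ has compact support in $O$. It equals $\psi^+$ near each point of $\Sg\cup\overline U$, it equals $\chi$ near each point of $C\setminus\Sg$, and it vanishes near every other point. So $h$ is Lipschitz.

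Stokes' theorem, which extends to Lipschitz functions by mollification, gives
\[
\int_O dh\wedge\hat\omega=0=\int_\MM d\chi\wedge\omega.
\]
The two integrands agree almost everywhere on $C\cap\MM$. Subtracting, we get
\begin{equation}\label{stokes}
\int_Ud\psi\wedge\hat\omega=\int_\Om d\phi\wedge\omega=\int_\Om Y\phi\,dv=-\int_\Om V.
\end{equation}

We compute the left side by means of $\Phi$. By \eqref{ext}, on $A$ we have
\[
F_j\circ\Phi=f_j-r\,\p_\nu f_j,\qquad \psi\circ\Phi=\phi-r\,\p_\nu\phi+cr.
\]
Hence the differentials of the two sides agree almost everywhere on $A$. For $f\in\mathcal F$ we have $\nabla^2f(e_i,\nu)=0$, and therefore $e_i(f-r\p_\nu f)=(1-r\kappa_i)\,df(e_i)$. With $\alpha=d\phi-c\,g(\nu,\cdot)$ this gives
\begin{align*}
\p_r(F_j\circ\Phi)&=df_j(-\nu),& e_i(F_j\circ\Phi)&=(1-r\kappa_i)\,df_j(e_i),\\
\p_r(\psi\circ\Phi)&=\alpha(-\nu),& e_i(\psi\circ\Phi)&=(1-r\kappa_i)\,\alpha(e_i).
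\end{align*}
By \eqref{wedge}, $(\alpha\wedge\omega)(-\nu,e_1,\dots,e_n)=\alpha(Y)=-w$. Consequently
\[
\Phi^*(d\psi\wedge\hat\omega)(\p_r,e_1,\dots,e_n)=-w\prod_i(1-r\kappa_i).
\]
So the left side of \eqref{stokes} equals $-\int_\Sg w\,m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
By Proposition \ref{identity2}, the difference of the two sides is again \eqref{deficit}. It is nonnegative by Lemma \ref{bounds}.

The equality case is treated as in Theorem \ref{main}, with $\BB$ replaced by $\tilde B$ and the tangent balls by $D(p,r)$. That argument uses three facts, and all three remain true. First, connected umbilical hypersurfaces of $\MM$ are pieces of round spheres of $\Sph$. Second, $\phi$ and $Y$ are real analytic. Third, for a ball $D$ with curvature $1/r$, the quantity $\phi+r(c-\p_\nu\phi)$ is constant along $\p D\cap\MM$ by \eqref{ext}, and equals $r(c-\cos\theta')$ if $\p D$ meets $\p B$ at the angle $\theta'$.
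\end{proof}

\subsection{Special cases}

We list the weights for the usual containers.

(a) In the Euclidean half-space, $\phi=x_{n+1}$. The field $Y=-E$ gives $V=1$ and $w=1-c\ip{\nu}{E}>0$. This is the inequality of \cite{JWXZ25}.

(b) In the half-space $\{x_{n+1}>0\}$ of the hyperboloid, $\phi=x_{n+1}$. The field $Y=-(x_0\p_{n+1}+x_{n+1}\p_0)$ gives $V=x_0\ge|Y|$, so $w>0$. This is the inequality of \cite{HWXZ25}.

(c) Let $B$ be the geodesic ball of radius $R$ about $(1,0,\dots,0)$ in the sphere or the hyperboloid. Then $\phi=(x_0-\cos R)/\sin R$ or $\phi=(\cosh R-x_0)/\sinh R$. Let $S_R$ denote $\sin R$ or $\sinh R$ accordingly, and let $Y_0=x_0\p_{n+1}-Kx_{n+1}\p_0$. The field $Y=S_RY_0$ gives $V=x_{n+1}$ and $w=x_{n+1}+c\,S_R\,g(Y_0,\nu)$.

(d) In the horoball $\{x_{n+1}>1\}$ of the upper half-space model, $\phi=1-1/x_{n+1}$. The field $Y=-x$ gives $V=1/x_{n+1}$ and $w=1/x_{n+1}-c\,g(x,\nu)$.

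\appendix

\section{Proof of Theorem \ref{sharp}}

In both parts we make $H$ very small on a fixed region where $w<0$.

\begin{proof}[Proof of (i)]
Choose $p\in\Si$ with $w(p)<0$. Near $p$, write $\Sg$ as the graph of a function $f$ over $\{|\xi|\le3\delta\}\subset T_p\Sg$, with $\Om$ above the graph and $w<0$ on it. Its mean curvature is
\[
\mathcal H[f]=\Div\frac{Df}{\sqrt{1+|Df|^2}}>0.
\]
Fix $\gamma>n$. On the ball $\{|\xi|<3\delta\}$, the map $v\mapsto\mathcal H[f+v]$ is $C^1$ from $W^{2,\gamma}\cap W_0^{1,\gamma}$ to $L^\gamma$, and its derivative at $0$ is invertible.

For small $\rho<\delta/4$, let $0\le\chi\le1$ be smooth, equal to $1$ for $|\xi|\le\rho$ and to $0$ for $|\xi|\ge2\rho$. By the inverse function theorem, for every $\varepsilon\in(0,1)$ there is a function $v$ with
\[
\mathcal H[f+v]=\bigl(1-(1-\varepsilon)\chi\bigr)\mathcal H[f],\qquad \|v\|_{W^{2,\gamma}}\le C_0\rho^{n/\gamma}.
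\]
Here and below the constants $C_i$ do not depend on $\rho$ or $\varepsilon$. By elliptic regularity $v$ is smooth. Since $\mathcal H[f+v]=\mathcal H[f]$ for $|\xi|>\delta/2$, interior Schauder estimates give $\|v\|_{C^2(\{\delta\le|\xi|\le2\delta\})}\le C_1\rho^{n/\gamma}$.

Let $\zeta$ be a fixed cutoff function, equal to $1$ for $|\xi|\le\delta$ and to $0$ for $|\xi|\ge2\delta$. Replace $f$ by $f+\zeta v$. For small $\rho$, uniformly in $\varepsilon$, the new hypersurface is $\theta_0$-admissible, is as $C^1$-close to $\Sg$ as we wish, and has $w$ bounded above by a negative constant on the modified part. Over $\{|\xi|\le\rho\}$ its mean curvature is $\varepsilon\mathcal H[f]$. Fix $\rho$ and let $\varepsilon\to0$. Then $\int w/H\to-\infty$, while the right side of \eqref{HK} stays bounded.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose $p\in\p\BB$ whose height $z=p_{n+1}$ satisfies $b<z<|c|$. Let $\tau\perp p$ be a unit vector with $c\ip{\tau}{E}=-|c|\sqrt{1-z^2}$, and put $\nu_0=-cp+s\tau$. For small $R$, the closed ball of radius $R$ and centre $p-R\nu_0$ lies in $\{x_{n+1}>b\}$, and its boundary cuts out a $\theta_0$-cap through $p$. On this cap
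\[
w(p)=z+c\ip{\nu_0}{E}=s\bigl(sz-|c|\sqrt{1-z^2}\bigr)<0,
\]
because $z<|c|$. So $w<0$ also at some interior point of the cap.

Near that point the cap is the graph of $f(|\xi|)$, where $f(\rho)=R-\sqrt{R^2-\rho^2}$. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $[0,\delta/2]$ and $\beta=1$ on $[\delta,\infty)$. For $\varepsilon\in(0,1)$ define $f_\varepsilon$ by
\[
f_\varepsilon'=\bigl(\varepsilon+(1-\varepsilon)\beta\bigr)f',\qquad f_\varepsilon(\delta)=f(\delta).
\]
Then $f_\varepsilon\ge f$, with equality for $\rho\ge\delta$. Also $f_\varepsilon''\ge\varepsilon f''>0$ and $0\le f_\varepsilon'\le f'$. On $[0,\delta/2]$ the function $f_\varepsilon-\varepsilon f$ is constant.

Fix a small $\delta$ and replace $f$ by $f_\varepsilon$. We obtain a smooth, strictly convex $\theta_0$-capillary disc with $\overline\Om\subset\{x_{n+1}>b\}$. On the modified part, $w$ is bounded above by a negative constant independent of $\varepsilon$. Over $\{|\xi|\le\delta/2\}$ we have $H=O(\varepsilon)$. Hence $\int_\Sg w/H\to-\infty$ as $\varepsilon\to0$.
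\end{proof}

\begin{thebibliography}{99}

\bibitem{Br13} S.~Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 247--269.

\bibitem{Ch21} X.~Chai, \emph{A note on Minkowski formula of conformal Killing--Yano $2$-form}, arXiv:2101.08966.

\bibitem{CP22} Y.~Chen and J.~Pyo, \emph{Some rigidity results on compact hypersurfaces with capillary boundary in the hyperbolic space}, arXiv:2206.09062.

\bibitem{Gu26} F.~Guimar\~aes, \emph{Congruence theorems for capillary hypersurfaces and a substatic Heintze--Karcher inequality}, arXiv:2609.23304.

\bibitem{GX20} J.~Guo and C.~Xia, \emph{A partially overdetermined problem in domains with partial umbilical boundary in space forms}, arXiv:2001.10397.

\bibitem{HK78} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

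\bibitem{HWXZ25} Y.~Hu, Y.~Wei, C.~Xia and T.~Zhou, \emph{A Heintze--Karcher-type inequality for capillary hypersurfaces in a hyperbolic half-space}, J. Funct. Anal. (2025).

\bibitem{JWXZ25} X.~Jia, G.~Wang, C.~Xia and X.~Zhang, \emph{Heintze--Karcher inequality and capillary hypersurfaces in a wedge}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 2145--2176.

\bibitem{JXZ23} X.~Jia, C.~Xia and X.~Zhang, \emph{A Heintze--Karcher type inequality for hypersurfaces with capillary boundary}, J. Geom. Anal. \textbf{33} (2023); arXiv:2203.06931.

\bibitem{MR91} S.~Montiel and A.~Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, 1991, 279--296.

\bibitem{Ros87} A.~Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

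\bibitem{RS97} A.~Ros and R.~Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. \textbf{178} (1997), 345--361.

\bibitem{WX19} G.~Wang and C.~Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. \textbf{374} (2019), 1845--1882.

\bibitem{WX24} G.~Wang and C.~Xia, \emph{Capillary hypersurfaces, Heintze--Karcher's inequality and Zermelo's navigation}, arXiv:2401.08450.

\bibitem{WWZ17} M.-T.~Wang, Y.-K.~Wang and X.~Zhang, \emph{Minkowski formulae and Alexandrov theorems in spacetime}, J. Differential Geom. \textbf{105} (2017), 249--290.

\bibitem{WeX22} L.~Weng and C.~Xia, \emph{Alexandrov--Fenchel inequality for convex hypersurfaces with capillary boundary in a ball}, Trans. Amer. Math. Soc. \textbf{375} (2022), 8851--8883.

\end{thebibliography}

\end{document}
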